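\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\AKh}{\operatorname{AKh}}

\title{Winding homology detects the trivial knotoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kutluay's winding homology categorifies the Turaev polynomial of knotoids in $S^2$. We prove that, with coefficients in $\Z/2$, this homology and its extension to every oriented surface have dimension one only for the trivial knotoid. In $S^2$, the winding grading distinguishes knots from pure knotoids and detects the vanishing of each signed height. The same argument proves, in every genus, the conjecture of Xie and Zhang that Asaeda--Przytycki--Sikora homology has dimension two only for simple closed curves.
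\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}
A knotoid, in the sense of Turaev~\cite{Tu}, is a knot diagram with two free ends, drawn on a surface and taken up to Reidemeister moves that avoid the ends. Knots are the knotoids in $S^2$ of height zero, that is, those whose ends can be brought into one region of a diagram. Kutluay~\cite{Ku} lifted Turaev's two-variable polynomial to a triply graded homology, the winding homology. The main theorem of~\cite{Ku} is that this homology is an invariant of knotoids in $S^2$. One would like to know which knotoids it determines. For comparison, it is conjectured that the Jones polynomial detects the trivial knotoid in $S^2$; see~\cite{GKL}.

For knots, Kronheimer and Mrowka~\cite{KM} proved that Khovanov homology detects the unknot. Asaeda, Przytycki and Sikora~\cite{APS,APS2} extended Khovanov homology to links and tangles in thickened surfaces. Xie and Zhang~\cite{XZ2} asked whether this APS homology has dimension two over $\Z/2$ only for links isotopic to a simple closed curve on the surface. This is stated as a conjecture in \cite[Conjecture 1.1]{LXZ}. It was proved with instanton homology for the annulus~\cite{XZ1}, the torus~\cite{XZ2}, and all surfaces of genus zero~\cite{LXZ}.

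In this paper, we strengthen Kutluay's theorem from invariance to detection, on all surfaces at once. Over $\Z/2$, the winding homology is a summand of an APS homology, and so is defined for knotoids in any oriented surface. We prove that it has dimension one only for the trivial knotoid. In $S^2$, we prove that its winding grading detects knots among knotoids, and detects the vanishing of each of Linov's signed heights~\cite{Li}. In $\R^2$, we obtain a categorification of Kutluay's four-variable polynomial that detects the trivial planar knotoid. We also prove the conjecture of Xie and Zhang for all surfaces.

The closest earlier results are those of \cite{XZ2,LXZ}. A knotoid in $S^2$ closes up to a knot in a thickened torus, so triviality and height zero in $S^2$ can also be approached through~\cite{XZ2}. A knotoid in any other surface closes up in a surface not covered by those papers.

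Our proof needs no new gauge theory. We embed the thickened surface in a solid torus and fill the complement with a complicated link. The APS homology then bounds the annular Khovanov homology of the total link, and a theorem of~\cite{XZ1} converts this bound into a spanning surface. The complicated link forces that surface back into the thickened surface.

Two questions remain open. Our results hold with coefficients in $\Z/2$, and hence in $\Z$, but we do not prove them for the rational groups used in~\cite{Ku}. Nor do we prove that the winding grading computes the signed heights in all cases. We show that this would follow from the categorified wrapping number conjecture.

\subsection{Organization}
Section~\ref{sec:knotoids} recalls knotoids and their heights. Section~\ref{sec:homology} describes the homology and states the results. Section~\ref{sec:bound} proves a bound on intersections with vertical disks and annuli, and Section~\ref{sec:detection} deduces the detection theorems. Section~\ref{sec:plane} treats knotoids in $\R^2$.

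\section{Knotoids and the Turaev polynomial}\label{sec:knotoids}

\subsection{Knotoids}\label{subsec:knotoids}
Throughout, $I=[0,1]$, $\F=\Z/2$, and $\Sigma$ is a compact connected oriented surface, possibly with boundary. We treat $\R^2$ as a large disk.

A \emph{multi-knotoid diagram} is a generic immersion in the interior of $\Sigma$ of one oriented segment and finitely many oriented circles, with crossing data. The segment runs from the \emph{leg} to the \emph{head}. A \emph{multi-knotoid} is a class of such diagrams under isotopy of $\Sigma$ and Reidemeister moves away from the two endpoints. It is a \emph{knotoid} if there are no circles, and is \emph{trivial} if it is represented by an embedded segment.

A \emph{string diagram} in a surface $P$ is defined in the same way, with both endpoints on $\partial P$. It represents a tangle in $P\times I$. Deleting small disks about the leg and the head turns a multi-knotoid diagram in $\Sigma$ into a string diagram. An isotopy of the resulting tangle rel boundary does not change the multi-knotoid.

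Given a string diagram $K$ in $P$, attach a band to $P$ at the two endpoints so as to obtain an oriented surface $\overline P$. Adding the core of the band to $K$ gives a link diagram $\overline K$ in $\overline P$. We write $b$ for the cocore of the band.

\subsection{The Turaev polynomial and heights}
A \emph{state} $s$ of a diagram $D$ is a choice of the $0$- or $1$-smoothing at each crossing. We write $D_s$ for the smoothed diagram, $|s|$ for its number of components, $\|s\|$ for the number of $1$-smoothings, and $n_\pm$ for the numbers of positive and negative crossings. For a string diagram, $k_s$ is the segment component of the state, oriented from leg to head.

Let $K$ be a multi-knotoid diagram in $S^2$. A \emph{shortcut} is a generic embedded arc $\alpha$ from the leg to the head. If $K$ crosses $\alpha$ positively $p_+$ times and negatively $p_-$ times, then $K\cdot\alpha=p_+-p_-$. The even integer $\mu(s)=k_s\cdot\alpha-K\cdot\alpha$ does not depend on $\alpha$. The Turaev polynomial is
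\[
T_K(q,u)=(-1)^{n_-}q^{n_+-2n_-}\sum_s(-q)^{\|s\|}u^{\mu(s)}(q+q^{-1})^{|s|-1}.
\]
The \emph{height} $h(K)$ is the minimum of $p_++p_-$ over all diagrams and shortcuts. The \emph{signed heights} $h_\pm(K)$ are the minima of $p_\pm$; see~\cite{Li}. Since $|k_s\cdot\alpha|\le p_++p_-$, we have
\begin{equation}\label{eq:upper}
-2p_+\le\mu(s)\le 2p_-.
\end{equation}

\section{Winding homology}\label{sec:homology}

\subsection{Chain groups}
We first recall the complex of~\cite{APS} for an oriented link diagram $D$ in $\Sigma$. Call a circle \emph{essential} if it is not contractible. Assign to each contractible circle of $D_s$ the space $\A=\F[X]/(X^2)$, with $\deg 1=1$ and $\deg X=-1$. Assign to each essential circle the space $\E=\F v_+\oplus\F v_-$, with $\deg v_\pm=0$. Let $C(D)$ be the sum over all states of the tensor products of these spaces.

A generator has homological grading $\|s\|-n_-$ and $q$-grading $\deg+\|s\|+n_+-2n_-$. It also has a \emph{weight}, in the free abelian group on the isotopy classes of unoriented essential circles. A circle $c$ labelled $v_\pm$ contributes $\pm[c]$ to the weight.

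\subsection{Differentials}\label{subsec:diff}
The differential is the sum of the edge maps of the cube of states. Each edge is a saddle, and the edge map is the identity on the circles that the saddle does not meet. There are three kinds of saddle.
\begin{itemize}
\item[i.] All circles involved are contractible. The map is the multiplication of $\A$, or the comultiplication $1\mapsto 1\otimes X+X\otimes 1$, $X\mapsto X\otimes X$.
\item[ii.] One circle is contractible, and the other two are essential and isotopic. The nonzero terms of the four possible maps are
\begin{align*}
1\otimes v_\pm&\mapsto v_\pm, & v_\pm&\mapsto X\otimes v_\pm,\\
v_\pm\otimes v_\mp&\mapsto X, & 1&\mapsto v_+\otimes v_-+v_-\otimes v_+.
\end{align*}
\item[iii.] All circles involved are essential. This includes saddles from one circle to one circle. The map is zero.
\end{itemize}
By~\cite{APS}, this is a differential that preserves the $q$-grading and the weight, and its graded homology $H(L)$ is an invariant of the link $L\subset\Sigma\times I$. Exchanging $v_+$ and $v_-$ on all circles of one isotopy class is an automorphism of $C(D)$. We call these automorphisms \emph{flips}.

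\subsection{Homology}
Let $K$ be a string diagram in $P$. In each state of $\overline K$, exactly one circle $\overline k_s$ meets $b$, and it does so once. This circle is essential and is not isotopic to any other circle of the state, so the differential preserves its label. Let $C(K)$ be the summand of $C(\overline K)$ in which the label is $v_+$, and let $H(K)$ be its homology. Since the summand is specified by weights, $H(K)$ is an invariant of the tangle. Applied as in Section~\ref{subsec:knotoids}, this defines an invariant $H(K)$ of multi-knotoids in $\Sigma$. The weight determines the class $[k_s]-[K]\in H_1(P)$, which therefore also grades $H(K)$.

If $\Sigma=S^2$, then $P$ is an annulus, this class is $\mu(s)$, and all closed components of the states of $K$ are contractible. The complex $C(K)$ is then Kutluay's complex with coefficients in $\F$, and $\mu$ is its $u$-grading. Our main result is the following.

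\begin{thm}\label{thm:main}
Let $K$ be a multi-knotoid in a compact oriented surface or in $\R^2$. Then $H(K)\ne0$, and $\dim H(K)=1$ if and only if $K$ is trivial.
\end{thm}

In particular, a knotoid in $S^2$ whose integral winding homology is $\Z$ is trivial. For $K$ in $S^2$, let $\mu_+(K)$ be the largest $u$-grading in $H(K)$, and let $-\mu_-(K)$ be the smallest.

\begin{thm}\label{thm:height}
Let $K$ be a multi-knotoid in $S^2$. Then $0\le\mu_\pm(K)\le 2h_\mp(K)$, and $\mu_\pm(K)=0$ if and only if $h_\mp(K)=0$. Moreover, $H(K)$ lies in a single $u$-grading if and only if $h(K)=0$.
\end{thm}

Since $\mu$ is even, it follows that $\mu_\pm=2h_\mp$ whenever $h_\mp\le1$. The next theorem is \cite[Conjecture 1.1]{LXZ}.

\begin{thm}\label{thm:links}
Let $L$ be a nonempty link in $\Sigma\times I$. Then $\dim H(L)\ge2$, with equality if and only if $L$ is isotopic to a simple closed curve in $\Sigma\times\{\frac12\}$.
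\end{thm}

All three theorems come from one estimate. A \emph{multicurve} $\gamma$ is a possibly empty union of disjoint essential circles in $\Sigma$. Write $[\gamma]$ for the sum of the classes of its components, and write $\gamma'\le\gamma$ if $[\gamma']\le[\gamma]$ in every coefficient. The \emph{support} of a link $L$ is the set of isotopy classes of multicurves $\gamma$ for which $H(L)$ is nonzero in weight $[\gamma]$. For a properly embedded arc or a circle $\beta\subset\Sigma$, set
\[
\delta_\beta(L)=\max\{\,i(\gamma,\beta):\gamma\text{ is in the support of }L\,\},
\]
where $i$ is the geometric intersection number. We write $g(S)$ for the genus of a surface $S$.

\begin{thm}\label{thm:bound}
Suppose that $\Sigma$ is not a closed torus. Let $L\subset\Sigma\times I$ be a link, and let $\beta$ be a properly embedded arc or a nonseparating circle in $\Sigma$. Then the support of $L$ is nonempty, and there is a connected oriented surface $S\subset\Sigma\times I$ with $\partial S=\partial(\beta\times I)$ and
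\[
2g(S)+|S\cap L|\le\delta_\beta(L).
\]
In particular, $\delta_\beta(L)=0$ if and only if $L$ can be isotoped off $\beta\times I$.
\end{thm}

\section{Proof of the intersection bound}\label{sec:bound}

In this section, $\Sigma$ is neither a sphere nor a closed torus. We identify $\Sigma$ with $\Sigma\times\{\frac12\}$.

\subsection{Annular Khovanov homology}
Let $V$ be the thickened annulus, a solid torus. For a link $L\subset V$, let $\AKh(L;k)$ be the part of $H(L)$ whose weight is $k$ times the core. A \emph{meridional surface} is a connected oriented properly embedded surface in $V$ whose boundary is a single meridian. We use three facts.

\begin{itemize}
\item[(A1)] If $L$ meets a meridian disk in $n$ points, then $\AKh(L;k)=0$ for $k>n$.
\item[(A2)] If $k$ is the minimum of $2g(S)+|S\cap L|$ over meridional surfaces $S$, then $\AKh(L;k)\neq0$.
\item[(A3)] A link cobordism in $V\times[0,1]$, possibly nonorientable and carrying dots, induces a linear map on $\AKh(-;k)$. These maps respect composition and isotopy rel boundary, and an elementary saddle induces the edge map. They satisfy Bar-Natan's relations. A sphere bounding a ball disjoint from the rest of the cobordism evaluates to $1$ if it carries exactly one dot, and to $0$ otherwise. A neck may be cut, giving the sum of two cobordisms, each with a new dot on one side of the cut.
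\end{itemize}

Fact (A1) is immediate from the definition. Fact (A2) is \cite[Theorem 1.6]{XZ1} combined with the spectral sequence of~\cite{Xie}. It is proved there in characteristic zero, and follows over $\F$ by universal coefficients. Fact (A3) is Bar-Natan's local functoriality theorem \cite{BN}, applied in the annulus as in~\cite{GLW}; see \cite{LZ} for the relations and \cite{LS} for nonorientable cobordisms. The usual sign ambiguity disappears over $\F$.

\subsection{The Temperley--Lieb category of a surface}\label{subsec:TL}
Let $\T$ be the following $\F$-linear category. Its objects are the multicurves in $\Sigma$. Its morphisms are spanned by the isotopy classes rel boundary of cobordisms in $\Sigma\times[0,1]$ all of whose components are annuli. A composite that contains a torus is set to zero. Such categories arise as the degree zero parts of Bar-Natan categories; compare \cite{GLW,QW}.

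An annulus in $\Sigma\times[0,1]$ with essential boundary in $\Sigma\times\{0,1\}$ is either parallel into one end or isotopic to a vertical annulus \cite[\S3]{Wa}. Moreover, it is determined up to isotopy rel boundary by its boundary. Indeed, since $\Sigma$ is not a torus, an essential circle generates its own centralizer in $\pi_1\Sigma$. Two annuli with the same boundary are therefore homotopic rel boundary after reparametrization, and hence isotopic \cite[Corollary 5.5]{Wa}. The same holds for disjoint unions, by treating one component at a time.

The components of a multicurve in a given isotopy class lie side by side in an annulus, and so are linearly ordered. Thus $\operatorname{Hom}(\gamma,\gamma')$ has a finite basis, in which an element is a choice, for each isotopy class, of a crossingless matching of the components of $\gamma$ and $\gamma'$ in that class. Composition is that of Temperley--Lieb diagrams with circle value $0$.

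Define a functor $G$ from $\T$ to weight-graded vector spaces by assigning $\E$ to each component. Vertical annuli act as the identity. An annulus with both ends at the top gives $v_+\otimes v_-+v_-\otimes v_+$, and one with both ends at the bottom gives the dual pairing.

The functor $G$ is faithful. To see this, bend all ends of a matching to one side. The lexicographically first term of the resulting tensor has $v_+$ at the left end and $v_-$ at the right end of each arc, and this word determines the matching.

\begin{lem}\label{lem:minimal}
Let $C$ be a bounded complex of finite direct sums of objects of $\T$, and let $\Phi$ be a linear functor from $\T$ to vector spaces. If $\Phi(C)$ has nonzero homology, then there are multicurves $\gamma'\le\gamma$ such that $\Phi(\gamma')\ne0$ and $G(C)$ has nonzero homology in weight $[\gamma]$.
\end{lem}

\begin{proof}
We use the standard minimal complex argument. Pass to the idempotent completion of the additive closure of $\T$. Morphism spaces are finite dimensional, so the Krull--Schmidt theorem holds, and indecomposable objects have local endomorphism algebras. Decompose the terms of $C$ into indecomposables. After Gaussian elimination, we may assume that no component of the differential is an isomorphism.

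For an indecomposable $Q$, choose a multicurve $\gamma(Q)$ with the fewest components that has $Q$ as a summand. Put $\gamma=\gamma(Q)$. The weight $[\gamma]$ part of $G(\gamma)$ is a line. The identity matching acts on it as $1$. Every other matching factors through a multicurve with fewer components, and acts as $0$. If the idempotent of $Q$ acted as $0$, then $Q$ would be a summand of a sum of multicurves with fewer components, and hence of one of them. This contradicts the choice of $\gamma$. So $G(Q)$ contains this line, which we call its top line.

Suppose that $\gamma(Q)$ and $\gamma(Q')$ are isotopic, and that $f\colon Q\to Q'$ is nonzero on top lines. The composite $f'\colon Q'\to\gamma(Q')\cong\gamma(Q)\to Q$ is also nonzero on top lines. Then $ff'$ and $f'f$ are not nilpotent, so they are invertible, and $f$ is an isomorphism.

Since $\Phi(C)$ has nonzero homology, some summand $Q_0$ of $C$ has $\Phi(Q_0)\ne0$. Put $\gamma'=\gamma(Q_0)$, so that $\Phi(\gamma')\neq0$. Choose $\gamma\ge\gamma'$ maximal among the multicurves $\gamma(Q)$, for $Q$ a summand of $C$. The space $G(Q)$ can contain the weight $[\gamma]$ only if $\gamma\le\gamma(Q)$. Hence the weight $[\gamma]$ part of $G(C)$ is the sum of the top lines of those summands with $[\gamma(Q)]=[\gamma]$. It is nonzero, and by the previous paragraph its differential vanishes.
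\end{proof}

For a link diagram $D$, let $\gamma_s$ be the union of the essential circles of $D_s$. We define a complex $\langle D\rangle$ over $\T$ with one copy of $\gamma_s$ for each state $s$ and each labelling of its contractible circles by $1$ and $X$. Its differential is read off from Section~\ref{subsec:diff}. A nonzero term of kind i gives the identity of $\gamma_s$. A nonzero term of kind ii gives the annular cobordism obtained from the saddle by capping off its contractible circle. Saddles of kind iii give zero. By construction $G\langle D\rangle=C(D)$. Since $G$ is faithful, the differential of $\langle D\rangle$ squares to zero.

\subsection{Embedding in a solid torus}
The next proposition compares $H(L)$ with the homology of any annular link that contains $L$ in a copy of $\Sigma\times I$. Related filtrations for planar surfaces are used in~\cite{LXZ}.

\begin{prop}\label{prop:embed}
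Embed $\Sigma\times I$ in the interior of $V$, preserving orientation. Let $L\subset\Sigma\times I$ be a link, and let $J$ be a possibly empty link in the complement of $\Sigma\times I$. If $\AKh(L\cup J;k)\ne0$, then there are multicurves $\gamma'\le\gamma$ such that $\gamma$ is in the support of $L$ and $\AKh(\gamma'\cup J;k)\ne0$.
\end{prop}

\begin{proof}
For a closed $1$-manifold $\Gamma\subset\Sigma$, put $\Phi(\Gamma)=\AKh(\Gamma\cup J;k)$. A dotted cobordism in $\Sigma\times[0,1]$, together with $J\times[0,1]$, is a link cobordism in $V\times[0,1]$, and so acts on $\Phi$ by (A3).

If a composite of annular cobordisms contains tori, an innermost one bounds a solid torus disjoint from the rest. Cutting its neck gives two equal terms, so the composite induces zero. Thus $\Phi$ restricts to a functor on $\T$.

Let $D$ be a diagram of $L$ in $\Sigma$. After an ambient isotopy of $V$, small disks in $\Sigma$ about the crossings of $D$ are horizontal, positively oriented, and have nothing above or below them. We obtain an annular diagram of $L\cup J$ whose crossings include those of $D$. Filter its complex by the number of $1$-smoothings at the crossings of $D$. The resulting spectral sequence has first page $\bigoplus_s\Phi(D_s)$, with $d_1$ the sum of the saddle maps. By hypothesis, $d_1$ has nonzero homology.

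We now remove the contractible circles, innermost first, as in~\cite{BN2}. The relations in (A3) split $\Phi(D_s)$ into copies of $\Phi(\gamma_s)$, one for each labelling of the contractible circles. For the label $1$, the inclusion is a disk and the projection is a dotted disk. For the label $X$, the inclusion is a dotted disk and the projection is a disk. Give each copy the degree $j=\|s\|+\deg$, where $\deg$ is the total degree of the labelling.

Consider a matrix entry of $d_1$. A contractible circle that does not meet the saddle contributes a sphere, so the entry vanishes unless the label of that circle is unchanged. The three kinds of saddle then behave as follows.
\begin{itemize}
\item[i.] The saddle closes up to a dotted sphere. This gives the multiplication or comultiplication of $\A$, which preserves $j$.
\item[ii.] Suppose that the contractible circle is an input labelled $1$ or an output labelled $X$. Then the entry is an undotted annular cobordism, and it preserves $j$. With the other label, the entry raises $j$ by $2$.
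\item[iii.] The entry raises $j$ by $1$.
\end{itemize}
Hence $j$ defines a finite filtration of the first page, whose associated graded complex is $\Phi\langle D\rangle$. This complex therefore has nonzero homology. Apply Lemma~\ref{lem:minimal} to $\langle D\rangle$.
\end{proof}

By (A2), $\AKh(L;k)\ne0$ for some $k$. Proposition~\ref{prop:embed}, for any embedding and with $J$ empty, shows that the support of $L$ is nonempty.

\subsection{Confining a surface}
We use the following theorem of Myers~\cite{My}. Every compact orientable $3$-manifold with no boundary spheres contains a \emph{simple} knot. The exterior of such a knot has incompressible boundary, and every incompressible annulus in it is boundary parallel.

\begin{lem}\label{lem:confine}
Let $Y\subset V$ be a compact $3$-dimensional submanifold containing a collar of $\partial V$, let $L$ be a link in the interior of $Y$, and let $N\ge0$. There is a link $J\subset V-Y$ with the following property. For every meridional surface $S$ with $2g(S)+|S\cap(L\cup J)|\le N$, there is a meridional surface $S'\subset Y$ with
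\[
g(S')\le g(S)\qquad\text{and}\qquad |S'\cap L|\le|S\cap(L\cup J)|.
\]
\end{lem}

\begin{proof}
Let $W$ be the closure of $V-Y$, and let $R=\partial W$. If $R$ has a compressing disk in $Y-L$, transfer a neighborhood of the disk from $Y$ to $W$. This adds a $2$-handle to $W$. By general position, any link in the enlarged $W$ can be isotoped off that handle, by an isotopy that fixes the smaller $Y$. So the lemma for the smaller $Y$ implies it for the original one. After finitely many such steps, we may assume that $R$ is incompressible in $Y-L$.

Let $R_0$ be the union of the spheres in $R$, and put $R_1=R-R_0$. Take a collar $R_1\times[0,2N+1]$ of $R_1=R_1\times\{0\}$ in $W$, and call each $R_1\times[i-1,i]$ a \emph{layer}. Choose a simple knot in each component of each layer. Choose one also in each component of the rest of $W$, after capping off its boundary spheres, and keep it away from the caps. Let $J$ be the union of these knots, and put
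\[
\mathcal R=R_0\cup\bigl(R_1\times\{0,1,\dots,2N+1\}\bigr).
\]
If a disk in $V-(L\cup J)$ meets $\mathcal R$ exactly in its boundary, then that boundary bounds a disk in $\mathcal R$.

Consider the meridional surfaces whose genus and number of intersections with $L\cup J$ are at most those of $S$. Choose one, $S'$, that meets $\mathcal R$ transversely in the fewest circles. No circle of $S'\cap\mathcal R$ bounds a disk in $\mathcal R$. Otherwise we could surger along an innermost such disk and keep the component with boundary. In particular, $S'$ misses $R_0$. By the previous paragraph, no circle of $S'\cap\mathcal R$ bounds a disk in $S'-(L\cup J)$ either.

If $S'$ misses $\mathcal R$, then $S'\subset Y$ and we are done. Otherwise, $\mathcal R$ cuts the punctured surface $S'-(L\cup J)$ into pieces of nonpositive Euler characteristic, with total at least $1-N$. At most $N$ pieces have negative Euler characteristic, and at most $N$ contain a puncture. So some layer meets $S'$ only in unpunctured annuli.

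Any such annulus is incompressible in the exterior of the simple knot, and hence is boundary parallel. Pushing it out of the layer would reduce the number of circles in $S'\cap\mathcal R$. Therefore $S'$ misses this layer. Being connected, it lies in the union of $Y$ and the collar, and we can shrink the collar to move it into $Y$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bound}}\label{subsec:proof}
Put $M=\Sigma\times I$, $F=\beta\times I$ and $\delta=\delta_\beta(L)$. Let $\varepsilon=0$ if $\beta$ is an arc and $\varepsilon=1$ if it is a circle, so that $\chi(F)=1-\varepsilon$.

\emph{Step 1. The embedding.}
We embed $M$ in $S^3$, preserving orientation. If $\beta$ is an arc, use any embedding, and let $E$ and $\kappa$ be empty. If $\beta$ is a circle, cap off the boundary of $\Sigma$ and embed the result as a standard Heegaard surface. Since $\beta$ is nonseparating, we can arrange that $\beta\times\{0\}$ bounds a disk $E$ in the adjacent handlebody, and that a knot $\kappa$ in this handlebody meets $E$ exactly once.

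In both cases, $F\cup E$ is a disk. Extend it by a short collar outside $M$, and let $V$ be the exterior of the boundary of the extended disk. Then $V$ is a solid torus with a meridian disk $U$ such that $U\cap M=F$ and $|U\cap\kappa|=\varepsilon$.

Let $Z_0\cong T^2\times I$ be a regular neighborhood, outside $M$, of the union of $\partial V$ and the collar. If $\varepsilon=1$, let $Z_1$ be a regular neighborhood of $E\cup\kappa$ outside $M$. It is a solid torus with core $\kappa$. Each $Z_j$ meets $M$ in an annulus $A_j\subset\partial M$ about a component of $\partial F$. Let $Y$ be the union of $M$ and the $Z_j$. It contains $U$.

\emph{Step 2. A surface in $Y$.}
Apply Lemma~\ref{lem:confine} to $Y$, the link $L\cup\kappa$, and $N=\delta+\varepsilon$. The resulting link $J$ misses $U$.

If $\gamma'\le\gamma$ and $\gamma$ is in the support of $L$, then $\gamma'$ can be isotoped in $\Sigma$ to meet $\beta$ at most $\delta$ times. By (A1), $\AKh(\gamma'\cup\kappa\cup J;k)=0$ for $k>N$. Proposition~\ref{prop:embed} gives $\AKh(L\cup\kappa\cup J;k)=0$ for $k>N$. By (A2) and Lemma~\ref{lem:confine}, there is a meridional surface $S\subset Y$ with
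\[
2g(S)+|S\cap(L\cup\kappa)|\le\delta+\varepsilon.
\]

\emph{Step 3. A surface in $M$.}
Delete a thin open tube about $\kappa$ from $Y$ and from $S$. Each $Z_j$ is now a copy of $T^2\times I$, in which the core of $A_j$ has infinite order in homology. Writing $\xi(S)=|S\cap L|-\chi(S)$, we have
\[
\xi(S)\le\delta-\chi(F).
\]
Remove the circles of $S\cap A_j$ that bound disks in $A_j$ by surgery, innermost first, discarding any closed component that splits off. This increases neither $\xi(S)$ nor $|S\cap L|$. Every component of $S\cap Z_j$ now has nonempty boundary that is essential in $Z_j$, and so has $\chi\le0$. Hence $S_1=S\cap M$ satisfies $\xi(S_1)\le\xi(S)$.

The boundary of $S_1$ consists of cores of the annuli $A_j$. Their algebraic number on each $A_j$ is $\pm1$. This follows from homology in $Z_j$, because $\partial S\cap\partial V$ is one meridian and, when $\varepsilon=1$, the original surface meets $\kappa$ algebraically once.

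If $S_1$ has a disk component, then $\beta$ is an arc. The disk meets $L$ at most $\delta$ times and is the required surface.

Otherwise, all components of $S_1$ have $\chi\le0$. Whenever two adjacent boundary circles on some $A_j$ have opposite orientations, join them by the annulus between them and push it into $M$. This preserves $\xi$ and the condition $\chi\le0$. Eventually one circle remains on each $A_j$. If $\varepsilon=1$, the two circles lie on the same component, because $\beta$ is nonzero in $H_1(M)$. Discard the closed components, which does not increase $\xi$. We obtain a connected surface $S_2$ with $\partial S_2=\partial F$ and
\[
2g(S_2)+|S_2\cap L|=\xi(S_2)+\chi(F)\le\delta.
\]

\emph{Step 4. The case $\delta=0$.}
The surface is then a disk or an annulus disjoint from $L$, with the same boundary as $F$. It is isotopic to $F$ rel boundary. For a disk this follows from the irreducibility of $M$, and for an annulus from Section~\ref{subsec:TL}. So $L$ can be isotoped off $F$. Conversely, if $L$ has a diagram that misses $\beta$, then so do all its states, and $\delta=0$. \qed

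\section{Detection results}\label{sec:detection}

\subsection{Links}
\begin{proof}[Proof of Theorem~\ref{thm:links}]
A simple closed curve has homology of dimension two. It therefore suffices to show that a nonempty link with $\dim H(L)\le2$ is isotopic to such a curve. This is \cite[Theorem 1.2]{LXZ} in genus zero and \cite[Theorem 1.3]{XZ2} for the closed torus. For the other surfaces, we induct on the genus.

Using flips, we see that a multicurve in the support with $r$ distinct isotopy classes of components accounts for at least $2^r$ dimensions. So the support is a single multicurve, which is empty or consists of parallel copies of one circle $c$.

There is a nonseparating circle $\beta$ disjoint from this multicurve. If $c$ is nonseparating, take a parallel copy. If $c$ separates, take a nonseparating circle on a side of positive genus. Then $\delta_\beta(L)=0$. By Theorem~\ref{thm:bound}, $L$ has a diagram in the surface $\Sigma'$ obtained by cutting along $\beta$, which has smaller genus. A circle in $\Sigma'$ is contractible there if and only if it is contractible in $\Sigma$. So the complexes of the diagram in $\Sigma$ and in $\Sigma'$ agree apart from weights, and the inductive hypothesis applies.
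\end{proof}

\subsection{The trivial knotoid}
We first transfer Theorem~\ref{thm:bound} to tangles.

\begin{lem}\label{lem:string}
Let $K$ be a string diagram in $P$, and let $\beta\subset P$ be a properly embedded arc that misses the band. There is a connected oriented surface $S\subset P\times I$ with $\partial S=\partial(\beta\times I)$ and $2g(S)+|S\cap K|\le\delta_\beta(\overline K)$.
\end{lem}

\begin{proof}
Theorem~\ref{thm:bound} gives such a surface in $\overline P\times I$. It meets the disk $b\times I$ in circles. An innermost circle bounds a subdisk of $b\times I$ that meets $\overline K$ in $e\le1$ points. Surger $S$ along this subdisk.

If the circle does not separate $S$, the genus drops by one and $2e$ intersection points are added. If it separates $S$, discard the closed component. That component is null-homologous in the handlebody $\overline P\times I$, so it meets $\overline K$ an even number of times. It therefore carries at least $e$ of the old intersection points, while the remaining component gains $e$.

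In neither case does $g(S)$ or $2g(S)+|S\cap\overline K|$ increase. After repeating this, $S$ misses $b\times I$ and can be isotoped into $P\times I$.
\end{proof}

If $S$ is a disk, an ambient isotopy of $P\times I$ rel boundary carries it to $\beta\times I$. The tangle then has a diagram that meets $\beta$ in $|S\cap K|$ points, with the same signs.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The support of $\overline K$ is nonempty, and a flip exchanges the two labels of $\overline k_s$. So $H(K)\ne0$. The trivial knotoid clearly has $\dim H(K)=1$. For the converse, we show by induction on the first Betti number of $P$ that a string diagram with $\dim H(K)=1$ is isotopic, as a tangle, to an embedded arc in $P$.

If $P$ is a disk, then $H(K)$ is the reduced Khovanov homology over $\F$ of the closure of $K$ in $S^3$. For a link with $r$ components, its Euler characteristic at $q=1$ is $\pm2^{r-1}$, so the closure is a knot. By~\cite{KM} and universal coefficients, it is the unknot. Hence $K$ is isotopic to an embedded arc.

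Suppose that $P$ is not a disk. The generator of $H(K)$ has weight $[\overline a]+\psi$, where $a=k_s$ for some state $s$ and $\psi$ comes from the other circles. Flips force $\psi=0$. So the support of $\overline K$ is the single circle $\overline a$.

There is a nonseparating arc $\beta\subset P$ disjoint from $a$ and from the band. If $a$ is nonseparating, take a parallel copy. Otherwise, one side of $a$ is not a disk. Take a nonseparating arc on that side, and slide its ends off $a$ and off the band. Then $\delta_\beta(\overline K)=0$. By Lemma~\ref{lem:string}, the tangle has a diagram in the surface obtained by cutting $P$ along $\beta$. As before, cutting does not change the complex apart from weights, and the inductive hypothesis applies.
\end{proof}

\subsection{Heights}
\begin{proof}[Proof of Theorem~\ref{thm:height}]
The upper bounds follow from~\eqref{eq:upper}. The surface $P$ is an annulus, and shortcuts correspond to spanning arcs $\beta$ of $P$. By letting $\beta$ spiral about the leg, we can make $n=K\cdot\beta$ any integer.

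Two spanning arcs of an annulus can be isotoped rel endpoints so that all their intersections have the same sign. Hence $i(\overline k_s,\beta)=|k_s\cdot\beta|=|n+\mu(s)|$, and
\[
\delta_\beta(\overline K)=\max\{\,|n+k|:H(K)\text{ is nonzero in $u$-grading }k\,\}.
\]
For large positive $n$, this equals $n+\mu_+(K)$. Let $S$ be the surface given by Lemma~\ref{lem:string}, and suppose that $K$ meets it positively $p_+$ times and negatively $p_-$ times. Since $H_2(P\times I)=0$, the surface $S$ is homologous rel boundary to $\beta\times I$. So $p_+-p_-=n$, and the inequality of the lemma becomes
\begin{equation}\label{eq:lower}
2g(S)+2p_-\le\mu_+(K).
\end{equation}
Thus $\mu_+(K)\ge0$. If $\mu_+(K)=0$, then $S$ is a disk with $p_-=0$, and $h_-(K)=0$. Taking $n$ large and negative gives the statements about $\mu_-(K)$.

If $H(K)$ lies in a single $u$-grading, that grading is $0$, because $\mu_\pm(K)\ge0$. Taking $n=0$ gives $\delta_\beta(\overline K)=0$, and Lemma~\ref{lem:string} shows that $h(K)=0$. The converse follows from~\eqref{eq:upper}.
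\end{proof}

The only obstacle to the equality $\mu_\pm=2h_\mp$ is the genus term in~\eqref{eq:lower}, which enters through (A2). Grigsby's \emph{categorified wrapping number conjecture} states that $\AKh(L;k)\ne0$ when $k$ is the least number of intersections of $L$ with a meridian disk; see \cite{Ma,DZ} for known cases. Ren~\cite{Ren} recently disproved its analogue for the Kauffman bracket, but that example satisfies the homological conjecture.

\begin{prop}
If the categorified wrapping number conjecture holds over $\F$, then $\mu_\pm(K)=2h_\mp(K)$ for every multi-knotoid $K$ in $S^2$.
\end{prop}

\begin{proof}
Use the conjecture in place of (A2) in Section~\ref{subsec:proof}, with $\beta$ an arc. Since Lemma~\ref{lem:confine} does not increase genus, Step 2 produces a disk $S$. It remains a disk after the surgeries in Step 3. An innermost circle of $S\cap A_0$ on $S$ is essential in $Z_0$, so it bounds a disk component of $S\cap M$. The surgeries in Lemma~\ref{lem:string} do not increase genus either. Hence~\eqref{eq:lower} holds for a disk, which gives $2h_-(K)\le\mu_+(K)$. The other sign is symmetric.
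\end{proof}

\section{Knotoids in \texorpdfstring{$\R^2$}{the plane}}\label{sec:plane}

For a multi-knotoid $K$ in $\R^2$, the surface $P$ is a disk with two holes. The class $[k_s]-[K]\in H_1(P)=\Z^2$ is the pair $(w_1(s),w_2(s))$ of winding numbers of the cycle $k_s-K$ about the leg and the head. These are the normalized winding numbers of \cite[Section 6]{Ku}.

A closed component of a state is essential exactly when it surrounds $k_s$, and it is then parallel to the outer boundary of $P$. The coefficient of this class in the weight gives a fifth grading. Let $W_K(t,q,\ell,h,z)$ be the Poincar\'e polynomial of $H(K)$, where $\ell$ and $h$ record the two winding numbers and $z$ records the fifth grading.

\begin{cor}
The polynomial $W_K(-1,q,\ell,h,z)$ is Kutluay's invariant $[K]_\bullet(A,B,\ell,h)$, under the substitutions $q=-A^{-2}$ and $B=z+z^{-1}$. Moreover, $W_K=1$ if and only if $K$ is the trivial knotoid in $\R^2$.
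\end{cor}

\begin{proof}
Let $f_s$ be the number of closed components of a state that surround $k_s$, and let $e_s$ be the number of the others. The graded Euler characteristic of $C(K)$ is
\[
(-1)^{n_-}q^{n_+-2n_-}\sum_s(-q)^{\|s\|}\ell^{\,w_1(s)}h^{w_2(s)}(q+q^{-1})^{e_s}(z+z^{-1})^{f_s}.
\]
After the substitutions, this is the state sum that defines $[K]_\bullet$ in~\cite{Ku}. The second statement follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{ex}
Let $K$ be a planar knotoid with one crossing whose loop encloses both endpoints. One state is a segment, and the other is a segment surrounded by a circle. The saddle between them is of kind iii, so $\dim H(K)=3$. The image of $K$ in $S^2$ is trivial, so the planar homology distinguishes knotoids that become equal in $S^2$.
\end{ex}

\end{document}
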